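# State evolution for rotationally invariant AMP: build the solution first, then the matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the state evolution theorem for approximate message passing (AMP) with a rotationally invariant matrix, the main theorem of Liu and Ma (arXiv:2412.01574). We first sample the Gaussian vectors that the theorem predicts. We then construct an exactly Haar-distributed matrix for which these vectors approximately solve the AMP equations. No other state evolution theorem is quoted, and singular covariances need no separate argument.

## 1. The theorem

The number of iterations $T$ is fixed. Limits are taken as $N\to\infty$, in probability. For $x,y\in\mathbb R^N$ put $\langle x,y\rangle=x^\top y/N$, and write $x\approx y$ if $\langle x-y,x-y\rangle\to0$.

For a list $x=(x_1,\dots,x_T)$ of vectors in $\mathbb R^N$, let $x[i]=(x_1[i],\dots,x_T[i])\in\mathbb R^T$. We write $x\xrightarrow{W_2}X$ if $\frac1N\sum_i\psi(x[i])\to\mathbb E\psi(X)$ for every $\psi$ satisfying $|\psi(a)-\psi(b)|\le C\|a-b\|(1+\|a\|+\|b\|)$ for some $C$.

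**The model.**

- **(A1)** $W=ODO^\top$, where $O$ is a Haar orthogonal matrix and $D=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ is deterministic. The $\lambda_i$ are bounded uniformly in $N$. Their empirical distribution converges weakly to the law of a random variable $\Lambda$, whose free cumulants are $\kappa_1,\kappa_2,\dots$.
- **(A2)** $u_1\in\mathbb R^N$ is independent of $O$, and $u_1\xrightarrow{W_2}U_1$ with $\mathbb EU_1^2<\infty$.
- **(A3)** Each $\eta_{t+1}:\mathbb R^t\to\mathbb R$ is Lipschitz. The symbol $\partial_s\eta_{t+1}$ denotes any fixed bounded Borel function equal Lebesgue-almost everywhere to the partial derivative.

**The algorithm.** With $\eta_{t+1}$ applied coordinatewise,

$$r_t=Wu_t-\sum_{s\le t}\hat B_{ts}u_s,\qquad u_{t+1}=\eta_{t+1}(r_1,\dots,r_t).\tag{1}$$

Here $\hat B=\sum_{n\ge1}\kappa_n\hat\Phi^{n-1}$, and $\hat\Phi$ is the strictly lower triangular $T\times T$ matrix with entries

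$$\hat\Phi_{ts}=\frac1N\sum_{i=1}^N\partial_s\eta_t(r_1[i],\dots,r_{t-1}[i]),\qquad s<t.$$

**State evolution.** Define polynomials by $Q_0=1$ and

$$Q_n(\lambda)=\lambda Q_{n-1}(\lambda)-\sum_{j=1}^n\mathbb E[\Lambda Q_{j-1}(\Lambda)]\,Q_{n-j}(\lambda).\tag{2}$$

Let $R\sim\mathcal N(0,\Sigma)$ in $\mathbb R^T$ be independent of $U_1$, and put $U_t=\eta_t(R_{<t})$ for $t\ge2$. Let $\Phi$ be strictly lower triangular with $\Phi_{ts}=\mathbb E\,\partial_s\eta_t(R_{<t})$ for $s<t$. The covariance $\Sigma$ is specified by

$$\bar U=U-\Phi R,\qquad \bar\Delta=\mathbb E\,\bar U\bar U^\top,\qquad P(\lambda)=\sum_{n\ge1}Q_n(\lambda)\Phi^{n-1},\qquad \Sigma=\mathbb E\big[P(\Lambda)\bar\Delta P(\Lambda)^\top\big].\tag{3}$$

This is a recursion. By triangularity, (3) determines the leading $t\times t$ block $\Sigma_t$ of $\Sigma$ from $\Sigma_{t-1}$.

The derivative of a Lipschitz function is defined only almost everywhere, so evaluating it on a possibly singular Gaussian needs a proviso.

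- **(A4)** For each $t<T$, at least one of the following holds:
  - **(a)** $\nabla\eta_{t+1}$ is continuous at $\mathcal N(0,\Sigma_t)$-almost every point;
  - **(b)** $\Sigma_t$ is nonsingular.

**Theorem.** *Assume (A1)–(A4). Then*

$$(r_1,\dots,r_T)\xrightarrow{W_2}R\sim\mathcal N(0,\Sigma).\tag{4}$$

*Moreover, with $\Delta=\mathbb E\,UU^\top$,*

$$\Sigma=\sum_{i,j\ge0}\kappa_{i+j+2}\,\Phi^i\Delta(\Phi^\top)^j.\tag{5}$$

Statement (4) is Theorem 2 of Liu and Ma [8]. Statement (5) is their proposition identifying $\Sigma$ with Fan's covariance.

Liu and Ma do not state (A4). Their proof invokes a theorem for continuously differentiable denoisers, for which (A4a) is automatic. The proviso cannot be dropped: Section 6 shows that (4) is false under (A1)–(A3) alone. They also assume that $U_1$ has all moments, which we do not need.

## 2. Previous proofs and what is new

Opper, Çakmak and Winther [11] derived the algorithm and its state evolution non-rigorously. I know of three rigorous routes.

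1. **Conditioning.** Fan [6] conditions $O$ on the history of the algorithm, following [2, 3, 12, 14]. He evaluates the resulting projections with "partial moment" identities for non-crossing partitions, and removes a nondegeneracy assumption by a further perturbation argument. Zhong, Wang and Fan [15] extend this proof to essentially hypothesis (A4a). These papers also treat side information and almost sure convergence, which are not part of the theorem considered here.
2. **Reduction.** Liu and Ma [8] rewrite (1) as a long-memory orthogonal AMP algorithm. They quote the state evolution of that algorithm, which contains the probabilistic difficulty, from Dudeja, Sen and Lu [5]. They identify the free cumulants through a lattice path bijection and prove (5) by manipulating nested sums.
3. **Diagrams.** Gorini, Jones, Kunisky and Pesenti [7, Theorem 6.28] recover Fan's state evolution from a general theory of traffic distributions and treelike AMP.

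**What is new.** The main contribution is the proof in Sections 3 and 4. It is complete under (A4a), which includes every case covered by the proof in [8]. Haar measure enters once, in Lemma 1, which does not mention the algorithm. That lemma is applied to explicit vectors with independent coordinates, whose inner products follow from the law of large numbers. So we compute no conditional law of the iterates, invert no covariance matrix, and need neither perturbation nor diagrams. From free probability we use only the relation that defines the free cumulants.

Section 5 is a supplement for case (A4b), where the derivatives may be discontinuous everywhere. I have not found this case, or the counterexample of Section 6, in the literature.

**Borrowed ideas.**

- The decomposition $U=\bar U+\Phi R$ and the matrix $P$ come from [5, 8].
- Exposing a Haar matrix one direction at a time underlies the conditioning method and Lu's Householder Dice [9]. Lemma 1 turns this into a coupling statement about prescribed vectors.
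- For Gaussian matrices, Reeves [13] couples the matrix to a comparison process and concludes by stability. Our proof has the same outline.
- The $Q_n$ are Anshelevich's free Appell polynomials [1]. Çakmak and Opper [4] use their generating function, together with [9], to analyze a linear iteration.

## 3. Three lemmas

Two families of vectors with the same inner products differ by an orthogonal map. The first lemma gives a condition under which that map can be taken to be Haar distributed.

**Lemma 1 (coupling).** *Fix $k$ and $d_1,\dots,d_k\ge0$. Let $(x_1,y_1),\dots,(x_k,y_k)$ be pairs of random vectors in $\mathbb R^N$, and let $\mathcal F$ be a $\sigma$-field. Suppose that:*

1. *$\langle x_i,x_j\rangle\to d_j\delta_{ij}$ and $\langle y_i,y_j\rangle\to d_j\delta_{ij}$ for all $i,j$;*
2. *for each $j$, one of $x_j,y_j$ has law $\mathcal N(0,d_jI_N)$ conditionally on its partner, the earlier pairs and $\mathcal F$.*

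*Then, on an extension of the probability space, there is a Haar orthogonal matrix $O$, independent of $\mathcal F$, with $Oy_j\approx x_j$ for all $j$.*

*Proof.* If $d_j=0$, then $Oy_j\approx0\approx x_j$ for any orthogonal $O$. Delete such pairs and rescale the others so that $d_j=1$. Take $N>k$.

Apply Gram–Schmidt to the $x_j$ to get orthonormal vectors $a_1,\dots,a_k$, and to the $y_j$ to get $b_1,\dots,b_k$. (If a residual vanishes, use instead the first standard basis vector with a nonzero residual.) By hypothesis 1, $x_j\approx\sqrt N a_j$ and $y_j\approx\sqrt N b_j$.

The set
$$\mathcal O_j=\{O\text{ orthogonal}: Ob_i=a_i\text{ for all }i\le j\}$$
is a copy of the orthogonal group in dimension $N-j$. Let $\nu_j$ be its uniform measure. This is the only probability measure on $\mathcal O_j$ invariant under left multiplication by the orthogonal matrices fixing $a_1,\dots,a_j$. It is also the only one invariant under right multiplication by those fixing $b_1,\dots,b_j$.

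Given $\mathcal F$ and all the pairs, draw $O$ from $\nu_k$. Then $Oy_j\approx x_j$ for all $j$. The law of $O$ given $\mathcal F$ is $\mathbb E[\nu_k\mid\mathcal F]$, which we now compute.

Suppose $x_j$ is the Gaussian member of pair $j$. Condition on $y_j$, the earlier pairs and $\mathcal F$. This fixes $\nu_{j-1}$ and $b_j$, while $a_j$ is uniform on the unit sphere of $\{a_1,\dots,a_{j-1}\}^\perp$. Left multiplication by an orthogonal $H$ fixing $a_1,\dots,a_{j-1}$ changes $\nu_j$ only by replacing $a_j$ with $Ha_j$, which has the same conditional law. So the conditional mean of $\nu_j$ is a left-invariant probability measure on $\mathcal O_{j-1}$, and therefore equals $\nu_{j-1}$.

If $y_j$ is the Gaussian member, the same argument applies with right multiplication. Hence
$$\mathbb E[\nu_k\mid\mathcal F]=\mathbb E[\nu_{k-1}\mid\mathcal F]=\dots=\nu_0,$$
which is Haar measure. ∎

Put $\kappa(z)=\sum_{n\ge1}\kappa_nz^{n-1}$ and $B=\kappa(\Phi)$. All power series below are formal.

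**Lemma 2 (free cumulants).** *We have $\mathbb EP(\Lambda)=0$ and $P(\lambda)=(\lambda I-B)(I+\Phi P(\lambda))$.*

*Proof.* Let $M(w)=\sum_{n\ge0}\mathbb E[\Lambda^n]w^n$. The free cumulants are defined by
$$M(w)=1+wM(w)\,\kappa(wM(w)).$$
This is the moment–cumulant formula, with non-crossing partitions sorted by the block containing $1$ [10, Lecture 10]. Define polynomials $q_n$ by
$$S_z(\lambda)=\frac1{1-z(\lambda-\kappa(z))}=\sum_{n\ge0}q_n(\lambda)z^n.$$
The invertible substitution $z=wM(w)$ turns the denominator into $M(w)(1-\lambda w)$. Hence $\mathbb ES_z(\Lambda)=M(w)/M(w)=1$, so $\mathbb Eq_n(\Lambda)=0$ for $n\ge1$.

Clearing the denominator gives $q_0=1$ and $q_n=\lambda q_{n-1}-\sum_{j=1}^n\kappa_jq_{n-j}$. Taking expectations gives $\kappa_n=\mathbb E[\Lambda q_{n-1}(\Lambda)]$. So this recursion is (2), and $q_n=Q_n$.

Thus $p_z=\sum_{n\ge1}Q_nz^{n-1}$ satisfies
$$\mathbb Ep_z(\Lambda)=0,\qquad S_z=1+zp_z,\qquad p_z=(\lambda-\kappa(z))S_z.\tag{6}$$
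Substitute the nilpotent matrix $\Phi$ for $z$. ∎

**Lemma 3 (Stein's identity).** *We have $\mathbb E\,\bar UR^\top=0$.*

*Proof.* We must show $\mathbb E[U_tR_s]=\sum_{j<t}\Phi_{tj}\Sigma_{js}$ for all $s,t$. For $t=1$ both sides vanish. For $t>1$ it suffices to treat $s<t$, because every other $R_s$ is a linear combination of $R_{<t}$ plus an independent centered variable.

If $\Sigma_{t-1}$ is nonsingular, the identity is Gaussian integration by parts. Otherwise (A4a) holds. Apply integration by parts to $R_{<t}+\varepsilon Z$, with $Z$ an independent standard Gaussian vector, and let $\varepsilon\to0$ by dominated convergence. ∎

## 4. Proof of the theorem

A $T\times T$ matrix $L$ acts on a list $x$ by $(Lx)_t=\sum_sL_{ts}x_s$. An $N\times N$ matrix acts on each vector of the list. These two actions commute. For lists, $\approx$ is meant termwise, and $\langle x,y\rangle$ denotes the matrix $(\langle x_s,y_t\rangle)_{s,t}$.

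Statement (4) depends only on the law of $(O,u_1)$. We may therefore start from $u_1$ and construct $O$ ourselves.

### Step 1. Sample the solution

Take lists $\rho$ and $g$, independent of each other and of $u_1$, with i.i.d. coordinates
$$\rho[i]\sim\mathcal N(0,\Sigma),\qquad g[i]\sim\mathcal N(0,\bar\Delta).$$
Define
$$v_1=u_1,\qquad v_t=\eta_t(\rho_{<t})\quad(t\ge2),\qquad \bar v=v-\Phi\rho,\qquad h[i]=P(\lambda_i)\,g[i].$$
The lists $\rho$ and $v$ are our candidates for $r$ and $u$. The lists $h$ and $g$ will represent $\rho$ and $\bar v$ in the eigenbasis of $W$. Lemma 2, applied to each coordinate, gives the exact identity
$$h=D(g+\Phi h)-B(g+\Phi h).\tag{7}$$

The families $(\bar v,\rho)$ and $(g,h)$ have the same limiting inner products:
$$\begin{aligned}
\langle\bar v,\bar v\rangle&\to\bar\Delta,&\qquad\langle\bar v,\rho\rangle&\to\mathbb E\,\bar UR^\top=0,&\qquad\langle\rho,\rho\rangle&\to\Sigma,\\
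\langle g,g\rangle&\to\bar\Delta,&\langle g,h\rangle&\to\bar\Delta\,\mathbb EP(\Lambda)^\top=0,&\langle h,h\rangle&\to\mathbb E[P(\Lambda)\bar\Delta P(\Lambda)^\top]=\Sigma.
\end{aligned}\tag{8}$$
The equalities are Lemma 3, Lemma 2 and (3). The limits are justified as follows.

- The averages involving $h$ have independent terms of bounded variance, and their means converge by (A1).
- For Lipschitz $f$, conditionally on $u_1$, the average $\langle u_1,f(\rho)\rangle$ has mean $\langle u_1,\mathbf 1\rangle\,\mathbb Ef(R)$ and variance $\langle u_1,u_1\rangle\operatorname{Var}f(R)/N$. With (A2), this handles the averages involving $u_1$.
- All the others are averages of i.i.d. integrable terms.

### Step 2. Construct the matrix

Choose lower triangular matrices $L,L'$ with unit diagonal such that $L\Sigma L^\top$ and $L'\bar\Delta L'^\top$ are diagonal. These exist for any covariance matrix, singular or not: subtract from each variable its projection on the span of the earlier ones.

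Put $\xi=L\rho$ and $\zeta=L'g$. The $2T$ vectors $\zeta_1,\xi_1,\zeta_2,\xi_2,\dots$ are independent isotropic Gaussians (possibly zero), and are independent of $u_1$. By triangularity:

- $(L'\bar v)_t$ is a function of $u_1,\xi_1,\dots,\xi_{t-1}$;
- $(Lh)_t$ is a function of $\zeta_1,\dots,\zeta_t$.

So the pairs
$$\big((L'\bar v)_1,\zeta_1\big),\quad\big(\xi_1,(Lh)_1\big),\quad\big((L'\bar v)_2,\zeta_2\big),\quad\big(\xi_2,(Lh)_2\big),\quad\dots$$
satisfy hypothesis 2 of Lemma 1 with $\mathcal F=\sigma(u_1)$. They satisfy hypothesis 1 by (8). Apply the lemma and undo the invertible maps $L,L'$. We obtain a Haar matrix $O$, independent of $u_1$, such that
$$Og\approx\bar v,\qquad Oh\approx\rho.$$

Set $W=ODO^\top$ and apply $O$ to (7). We have $OD=WO$ and $O(g+\Phi h)\approx\bar v+\Phi\rho=v$. Since $\|W\|_{\rm op}$ is bounded, this gives
$$\rho_t\approx Wv_t-\sum_{s\le t}B_{ts}v_s,\qquad t\le T.\tag{9}$$
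Thus $(\rho,v)$ approximately solves (1).

### Step 3. Stability

Run (1) with this $W$. We prove $r_t\approx\rho_t$ by induction on $t$. Suppose $r_s\approx\rho_s$ for all $s<t$. Then $u_s\approx v_s$ for all $s\le t$, because $u_1=v_1$ and the denoisers are Lipschitz.

We next show that the first $t$ rows of $\hat\Phi$ converge to those of $\Phi$. Fix $j\le n<t$ and put $f=\partial_j\eta_{n+1}$. Let $J$ be uniform on $\{1,\dots,N\}$, independent of everything else, and set
$$X=(r_1[J],\dots,r_n[J]),\qquad Y=(\rho_1[J],\dots,\rho_n[J]).$$
Then $Y\sim\mathcal N(0,\Sigma_n)$ and $X-Y\to0$. Under (A4a), the continuous mapping theorem gives
$$f(X)-f(Y)\to0.\tag{10}$$
Under (A4b), this is Lemma 4 below. Since $f$ is bounded, (10) implies
$$\mathbb E\Big|\hat\Phi_{n+1,j}-\frac1N\sum_if(\rho_1[i],\dots,\rho_n[i])\Big|\le\mathbb E|f(X)-f(Y)|\to0.$$
So $\hat\Phi_{n+1,j}\to\Phi_{n+1,j}$ by the law of large numbers.

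It follows that $\hat B_{ts}\to B_{ts}$ for $s\le t$. Comparing (1) with (9) now gives $r_t\approx\rho_t$, which completes the induction.

For a test function $\psi$, Cauchy–Schwarz and $r\approx\rho$ give $\frac1N\sum_i|\psi(r[i])-\psi(\rho[i])|\to0$. The $\rho[i]$ are i.i.d. copies of $R$, so (4) follows.

### Step 4. Fan's form of the covariance

By (6),
$$p_wS_z-p_zS_w=(\kappa(z)-\kappa(w))\,S_zS_w.$$
Put $F(z,w)=\mathbb E[p_z(\Lambda)p_w(\Lambda)]$. Taking expectations gives $(z-w)F=(\kappa(z)-\kappa(w))(1+zwF)$. Hence
$$F=K\cdot(1+zwF),\qquad\text{where }K=\frac{\kappa(z)-\kappa(w)}{z-w}=\sum_{i,j\ge0}\kappa_{i+j+2}z^iw^j.$$
Let $z$ act on $T\times T$ matrices as left multiplication by $\Phi$, and $w$ as right multiplication by $\Phi^\top$. These operators commute and are nilpotent. By (3), $F[\bar\Delta]=\Sigma$. Therefore
$$\Sigma=K[\bar\Delta+\Phi\Sigma\Phi^\top]=K[\Delta],$$
where the last equality uses $U=\bar U+\Phi R$ and Lemma 3. This is (5). ∎

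## 5. Supplement: arbitrary Lipschitz denoisers

This section is needed only when (A4a) fails. We keep the notation of Step 3.

**Lemma 4.** *Suppose $\Sigma_n$ is nonsingular and $r_s\approx\rho_s$ for $s\le n$. Then (10) holds for every bounded Borel function $f$.*

*Proof.* It suffices to find a constant $C$ such that, for every Borel set $A\subset\mathbb R^n$,
$$\limsup_N\mathbb P(X\in A)\le C\operatorname{Leb}(A).\tag{11}$$
Indeed, $Y$ satisfies such a bound too, and (10) holds for continuous functions. By Lusin's theorem, $f$ agrees with a continuous function outside a set of arbitrarily small Lebesgue measure.

For $s\le n$ let
$$\mathcal H_s=\sigma(u_1,r_{<s}),\qquad V_s=\operatorname{span}(u_1,\dots,u_s,r_1,\dots,r_{s-1}).$$
Both $V_s$ and row $s$ of $\hat B$ are determined by $\mathcal H_s$. Let $\Pi_s$ be the projection onto $V_s^\perp$, and let $\Gamma_s$ be the group of orthogonal matrices fixing $V_s$ pointwise.

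*(i) The direction of $\Pi_sr_s$ is uniform.* We claim that, given $\mathcal H_s$, the law of $W$ is invariant under conjugation by $\Gamma_s$. This holds for $s=1$. If it holds for $s$, then by (1), conditionally on $\mathcal H_s$,
$$(HWH^\top,Hr_s)\overset d=(W,r_s)\qquad\text{for all }H\in\Gamma_s.\tag{12}$$
Take $H$ in (12) to be Haar distributed on $\Gamma_s$, conditionally independent of $W$. Given $\mathcal H_s$, $W$ and $Hr_s=x$, it is uniform on a coset of the stabilizer of $x$. So the law of $W$ given $\mathcal H_s$ and $r_s$ is invariant under the stabilizer of $r_s$ in $\Gamma_s$. That stabilizer contains $\Gamma_{s+1}$, which proves the claim.

By (12), we can write $r_s=m_s+\ell_s\theta_s$, where $m_s\in V_s$ and $\ell_s=\|\Pi_sr_s\|$. Given $(\mathcal H_s,m_s,\ell_s)$, the vector $\theta_s$ is uniform on the unit sphere of $V_s^\perp$.

*(ii) Its length is of order $\sqrt N$.* Let $\sigma_s^2=(L\Sigma L^\top)_{ss}$, which is positive because $\Sigma_n$ is nonsingular. Consider the space of functions on $\mathbb R^{s-1}$ spanned by $1$, the coordinates and $\eta_2,\dots,\eta_s$. These functions are Lipschitz and $\mathcal N(0,\Sigma_{s-1})$ has full support. So the space has a basis $f_1,\dots,f_q$ that is orthonormal for this measure.

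Choose a vector $e$, depending only on $u_1$, with $\langle e,e\rangle=1$, $\langle e,\mathbf 1\rangle=0$ and $u_1\in\operatorname{span}(\mathbf 1,e)$. Since $f_j(r_{<s})\approx f_j(\rho_{<s})$, the estimates of Step 1 show that the Gram matrix of
$$e,\ f_1(r_{<s}),\ \dots,\ f_q(r_{<s}),\ \xi_s/\sigma_s$$
tends to the identity. All but the last of these vectors span a space containing $V_s$, so $\Pi_s\xi_s\approx\xi_s$. Hence
$$\Pi_sr_s=\Pi_s(Lr)_s\approx\Pi_s\xi_s\approx\xi_s,$$
and $\ell_s/\sqrt N\to\sigma_s$.

*(iii) The density bound.* Put $c=\frac12\min_{s\le n}\sigma_s$ and
$$E_s=\{\ell_s\ge c\sqrt N,\ (\Pi_s)_{JJ}\ge\tfrac14\}.$$
Then $\mathbb P(E_s)\to1$, by (ii) and because $\mathbb E[1-(\Pi_s)_{JJ}]\le2s/N$.

A coordinate of a uniform unit vector in $\mathbb R^d$, with $3\le d\le N$, has density at most $\sqrt N$. Given $(\mathcal H_s,m_s,\ell_s,J)$, the variable $\theta_s[J]$ is distributed as $\sqrt{(\Pi_s)_{JJ}}$ times such a coordinate. So on $E_s$, the conditional density of $r_s[J]$ is at most $2/c$.

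The events $E_1,\dots,E_{s-1}$ are determined by $(\mathcal H_s,J)$. Integrating out $r_n[J],\dots,r_1[J]$ in turn gives
$$\mathbb P\big(\{X\in A\}\cap E_1\cap\dots\cap E_n\big)\le(2/c)^n\operatorname{Leb}(A).$$
This proves (11). ∎

## 6. Assumption (A4) cannot be dropped

**Proposition.** *There is an instance satisfying (A1)–(A3), with bounded $U_1$ and everywhere differentiable denoisers, in which $(r_1,r_2,r_3)$ has no $W_2$ limit.*

*Proof.* Let $\varepsilon_N=1/(\pi N)$ and $\lambda_i=(-1)^i\sqrt{1+\varepsilon_N}$. Then $W^2=(1+\varepsilon_N)I$ and $\Lambda$ is uniform on $\{\pm1\}$. Thus $(\kappa_1,\kappa_2,\kappa_3)=(0,1,0)$, and $\hat B=\hat\Phi$ for $T=3$.

Take $u_1=\mathbf 1$, $\eta_2(x)=x$ and $\eta_3(x,y)=\varphi(y)$, where $\varphi(y)=y^2\sin(1/y)$ and $\varphi(0)=0$. The function $\varphi$ is differentiable everywhere, with $|\varphi'|\le3$. The algorithm gives
$$r_1=u_2=W\mathbf 1,\qquad r_2=W^2\mathbf 1-\mathbf 1=\varepsilon_N\mathbf 1.$$
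Since $\varphi(\varepsilon_N)=0$ and $\varphi'(\varepsilon_N)=-(-1)^N$, we get $u_3=0$ and $r_3=(-1)^Nr_1$. So $\langle r_1,r_3\rangle=(-1)^N(1+\varepsilon_N)$, which does not converge. ∎

The obstruction lies entirely in the empirical derivatives. Our proof used (A4) only for Lemma 3 and for the convergence $\hat\Phi\to\Phi$. Suppose instead that row $t$ of $\Phi$ is defined as any vector of least-squares coefficients of $U_t$ on $R_{<t}$. Then Lemma 3 holds by construction. If (1) is run with this $\Phi$, or with any consistent estimate of it, Section 4 proves (4) and (5) under (A1)–(A3) alone.
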